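\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,esint,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{On crossed channel designs for wall-to-wall heat transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doering and Tobasco on the largest
heat flux that an incompressible flow of mean enstrophy $Pe^{2}$ can carry
across a fluid layer. It yields the sharp law $Pe^{2/3}$, with no logarithmic
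loss and with prefactors independent of the aspect ratios. Our flow is given by
an explicit formula. Its rising and falling streams occupy interleaved channels,
which turn through a right angle each time they refine. A pointwise identity
then removes the need to estimate any non-local term, and the transport is
bounded from below by the Cauchy--Schwarz inequality. The same flows attain the
optimal linear scaling under an energy constraint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The wall-to-wall problem}

How much heat can be moved from a hot wall to a cold one by stirring the fluid
between them with a given intensity? In non-dimensional variables the fluid
fills the layer $\Omega=\mathbb{T}_{xy}^{2}\times[0,1]_{z}$, whose horizontal
periods are $l_{x}$ and $l_{y}$, and its temperature obeys
\begin{equation}
\partial_{t}T+\bu\cdot\nabla T=\Delta T,\qquad T|_{z=0}=1,\quad T|_{z=1}=0.
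\label{eq:ade}
\end{equation}
The velocity $\bu(\mathbf{x},t)$ has horizontal part $\bu_{h}$ and vertical
component $w$. It is always taken to be divergence-free and square integrable
over bounded time intervals, with $w=0$ at the walls. Transport is measured by
the Nusselt number
\[
Nu(\bu)=\av{|\nabla T|^{2}},\qquad\text{where}\quad
\av{f}=\limsup_{\tau\to\infty}\av{f}_{\tau}\quad\text{and}\quad
\av{f}_{\tau}=\fint_{0}^{\tau}\fint_{\Omega}f.
\]
Here $T$ is the usual bounded weak solution with bounded initial data. It lies
in $L_{\mathrm{loc}}^{2}H^{1}$, and
$\partial_{t}T=\operatorname{div}(\nabla T-\bu T)$ lies in
$L_{\mathrm{loc}}^{2}H^{-1}$. By the energy identity, the gradient of the
difference of two solutions is square integrable over all time, so the initial
data do not affect $Nu$. We therefore start from $T=1-z$, in which case
$0\leq T\leq1$ by the maximum principle.

Hassanzadeh, Chini and Doering \cite{HCD} proposed maximizing $Nu$ under either
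the energy constraint $\av{|\bu|^{2}}=Pe^{2}$ or the enstrophy constraint
$\av{|\nabla\bu|^{2}}=Pe^{2}$. Doering and Tobasco
\cite[Theorems 1.1 and 1.2]{DT} proved that for large $Pe$ the first optimal
value is comparable to $Pe$, and that the second satisfies
\begin{equation}
\frac{Pe^{2/3}}{\log^{4/3}Pe}\lesssim\sup Nu\lesssim Pe^{2/3},
\label{eq:DT}
\end{equation}
with prefactors independent of $l_{x}$ and $l_{y}$. The hard part is the lower
bound in \eqref{eq:DT}, announced in \cite{TD}. Their proof combines a non-local
variational principle with a Fourier analysis of planar branching flows, which
are descendants of Busse's multi-scale fields \cite{Busse}. Computations of
Motoki, Kawahara and Shimizu \cite{MKS} suggested that three-dimensional flows
need not lose the logarithm. Kumar \cite{Kumar} proved this by assembling a
self-similar network of branching pipes. Our purpose is to reach these
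conclusions by a much shorter route.

\subsection{Main results and methods}

\subsubsection{Statement of the results}

Let $L=l_{x}\wedge l_{y}$. We number the two theorems as in \cite{DT}. The
second is the principal one, and the first comes as a by-product.

\begin{thm}\label{thm:energy}
There is a universal constant $c>0$ such that, for all $Pe\geq18\vee L^{-2}$,
\[
c\,Pe\leq\sup_{\substack{\bu(\mathbf{x},t)\\ \av{|\bu|^{2}}=Pe^{2}\\
w|_{\partial\Omega}=0}}Nu(\bu)\leq\frac{1}{2}Pe.
\]
\end{thm}

\begin{thm}\label{thm:enstrophy}
There is a universal constant $c>0$ such that, for all $Pe\geq23\vee L^{-3}$,
\[
c\,Pe^{2/3}\leq\sup_{\substack{\bu(\mathbf{x},t)\\
\av{|\nabla\bu|^{2}}=Pe^{2}\\ \bu|_{\partial\Omega}=\mathbf{0}}}Nu(\bu)
\leq Pe^{2/3}.
\]
In particular, \eqref{eq:DT} holds.
\end{thm}

\begin{rem}
The lower bounds are attained by smooth steady flows that vanish near the walls,
and the only boundary condition used for the upper bounds is
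$w|_{\partial\Omega}=0$. Both theorems therefore hold for no-slip, stress-free
or merely impenetrable walls, with or without time dependence.
\end{rem}

\subsubsection{The approach and its sources}

To bound $Nu$ from below it suffices to find a velocity $\bv$ and a scalar
$\xi$, both vanishing at the walls and with controlled gradients, such that
$\xi\bv$ is close to a divergence-free field $\bG$ carrying unit flux across the
layer. This is a form of Thomson's principle for non-selfadjoint operators (see
\cite{LMS}), and it amounts to the easy half of the variational principle in
\cite{DT}. There the distance from $\xi\bv$ to the divergence-free fields appears
as a non-local term that has to be estimated.

We choose $\bG$ first. Let $\bG^{+}$ and $\bG^{-}$ be two divergence-free fields
that equal the vertical unit vector $\be_{z}$ near the walls, and that have
disjoint supports outside of two thin boundary layers. Then
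\[
\bv=\bG^{+}-\bG^{-}
\]
vanishes near the walls. If, outside of the boundary layers, $\xi$ is one on the
first support and zero on the second, then $\xi\bv=\bG^{+}$ there exactly. The
idea of using the third dimension to keep the rising and falling streams apart,
with $\xi$ constant on each, is Kumar's \cite{Kumar}.

The difficulty is that both streams must refine towards the walls without
meeting. Our contribution is a simple way to arrange this. We take
\[
\bG^{\pm}=\nabla X^{\pm}(x,z)\times\nabla Y^{\pm}(y,z)
\]
and let the potentials $X^{\pm}$ and $Y^{\pm}$ take turns varying with $z$.
While $X^{\pm}$ are independent of $z$, they confine the streams to disjoint
slabs \emph{no matter what $Y^{\pm}$ do}. So $Y^{\pm}$ can be switched to a finer
scale with an arbitrary cutoff, after which the roles are exchanged.

Writing a divergence-free field as a cross product of gradients goes back to
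Euler and Clebsch. The resulting geometry resembles an iterated manifold
microchannel heat sink, in which alternating inlet and outlet channels lie across
finer ones \cite{HE,CBN}. Alternating between two directions at shrinking scales
is also familiar from the study of mixing, e.g., \cite{DEIJ}. None of the results
in the works cited is used in our proofs.

\subsection{Outline of the paper}

Section \ref{sec:apriori} contains the upper bounds. Section \ref{sec:thomson}
proves the inequality by which designs are evaluated, and Section
\ref{sec:channels} constructs the crossed channels and completes the proof of
both theorems. Section \ref{sec:comparison} is a supplement comparing our design
with earlier ones. It shows in passing that the same inequality recovers
\eqref{eq:DT} for planar flows.

\subsection{Notation}

The symbol $\fint$ denotes an average, and $\overline{f}(z)$ is the average of
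$f$ over $x$ and $y$. We write $A\lesssim B$ if $A\leq CB$ for a universal
constant $C$, and $A\sim B$ if also $B\lesssim A$. The symbols $\wedge$ and
$\vee$ stand for minimum and maximum.

\section{\emph{A priori} bounds on heat transport}\label{sec:apriori}

The upper bounds follow from known arguments, which we include for completeness.
Let $\eta(z)$ be Lipschitz with $\eta(0)=1$ and $\eta(1)=0$, and test
\eqref{eq:ade} against $\theta=T-\eta$. The term
$\bu\cdot\nabla(\theta^{2}/2)$ integrates to zero, and
$2\nabla T\cdot\nabla\theta=|\nabla T|^{2}+|\nabla\theta|^{2}-(\eta')^{2}$.
Since $\theta$ is bounded,
\begin{equation}
\av{|\nabla T|^{2}}_{\tau}+\av{|\nabla\theta|^{2}}_{\tau}
=\int_{0}^{1}(\eta')^{2}\,dz-2\av{w\theta\eta'}_{\tau}+O(1/\tau).
\label{eq:background}
\end{equation}
This identity is the basis of the background method of Doering and Constantin
\cite{DC}; see \cite[Section 6.2]{DT} for its use in the present problem.

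\begin{prop}\label{prop:upper-enstrophy}
If $\av{|\nabla\bu|^{2}}=Pe^{2}$ and $Pe\geq3$, then $Nu(\bu)\leq Pe^{2/3}$.
\end{prop}

\begin{proof}
Let $\delta=Pe^{-2/3}<1/2$. Take $\eta'=-1/(2\delta)$ on
$B=\{z\wedge(1-z)<\delta\}$ and $\eta'=0$ elsewhere. A function $f$ vanishing at
the walls satisfies
$\int_{B}f^{2}\leq\frac{1}{2}\delta^{2}\int_{B}(\partial_{z}f)^{2}$. Applying
this to $w$ and $\theta$ gives
\[
2\left|\av{w\theta\eta'}_{\tau}\right|
\leq\frac{\delta}{2}\av{|\nabla w|^{2}}_{\tau}^{1/2}
\av{|\nabla\theta|^{2}}_{\tau}^{1/2}
\leq\frac{\delta^{2}}{16}\av{|\nabla\bu|^{2}}_{\tau}
+\av{|\nabla\theta|^{2}}_{\tau}.
\]
By \eqref{eq:background},
$Nu\leq\frac{1}{2\delta}+\frac{\delta^{2}}{16}Pe^{2}=\frac{9}{16}Pe^{2/3}$.
\end{proof}

Under the energy constraint, the argument of \cite{HCD} recalled in \cite{DT}
gives $Nu\leq1+Pe/2$. We remove the additive constant by counting the horizontal
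kinetic energy as well.

\begin{prop}\label{prop:upper-energy}
If $\av{|\bu|^{2}}=Pe^{2}$ and $Pe\geq18$, then $Nu(\bu)\leq Pe/2$.
\end{prop}

\begin{proof}
Write $N_{\tau}=\av{|\nabla T|^{2}}_{\tau}$ and take $\eta=1-z$, so that
$\av{|\nabla\theta|^{2}}_{\tau}=N_{\tau}-1$. As $\overline{w}=0$ and
$|T-\frac{1}{2}|\leq\frac{1}{2}$, we have
\[
N_{\tau}=1+\av{wT}_{\tau}+O(1/\tau)\qquad\text{and}\qquad
4\av{wT}_{\tau}^{2}\leq\av{w^{2}}_{\tau}.
\]
In particular $Nu$ is finite. Define $\Phi$ by $\partial_{z}\Phi=T$ and
$\int_{0}^{1}\Phi\,dz=0$. Since $\bu$ is orthogonal to gradients,
$\av{wT}_{\tau}=-\av{\bu_{h}\cdot\nabla_{h}\Phi}_{\tau}$. The
Poincar\'e--Wirtinger inequality in $z$, applied to $\nabla_{h}\Phi$, then gives
$\pi^{2}\av{wT}_{\tau}^{2}\leq\av{|\bu_{h}|^{2}}_{\tau}N_{\tau}$. Add the two
lower bounds on the energy and pass to the limit along times for which
$N_{\tau}\to Nu$. The result is
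\[
Pe^{2}\geq(Nu-1)^{2}\left(4+\frac{\pi^{2}}{Nu}\right)
\geq4Nu^{2}+(\pi^{2}-8)Nu+4-2\pi^{2}.
\]
If $Nu\geq9$, the right side is at least $4Nu^{2}$ because $7\pi^{2}>68$.
Otherwise $Nu<9\leq Pe/2$.
\end{proof}

\section{Evaluation of steady designs}\label{sec:thomson}

A triple $(\bv,\xi,\bG)$ of smooth, time-independent fields on $\Omega$ will be
called an \emph{admissible design} if $\bv\not\equiv\mathbf{0}$, if $\bv$ and
$\xi$ vanish near the walls, and if
\[
\operatorname{div}\bv=\operatorname{div}\bG=0\qquad\text{and}\qquad
\fint_{\Omega}\bG\cdot\be_{z}=1.
\]
Let $\|\bv\|^{2}$ stand for $\fint_{\Omega}|\bv|^{2}$ or
$\fint_{\Omega}|\nabla\bv|^{2}$, according to the constraint in force. The
velocity $\bu=Pe\,\bv/\|\bv\|$ satisfies that constraint exactly.

\begin{lem}\label{lem:thomson}
For any admissible design, the velocity $\bu=Pe\,\bv/\|\bv\|$ obeys
\[
\frac{1}{Nu(\bu)}\leq2\fint_{\Omega}|\bG-\xi\bv|^{2}
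+\frac{2\|\bv\|^{2}}{Pe^{2}}\fint_{\Omega}|\nabla\xi|^{2}.
\]
\end{lem}

\begin{proof}
Let $U=Pe/\|\bv\|$. Because $\bG$ is divergence-free and $T-(1-z)$ vanishes at
the walls,
\[
-\fint_{\Omega}\bG\cdot\nabla T=\fint_{\Omega}\bG\cdot\be_{z}=1.
\]
Testing \eqref{eq:ade} against $\xi/U$ gives
\[
\frac{1}{U}\frac{d}{dt}\fint_{\Omega}\xi T
+\fint_{\Omega}\left(\xi\bv+\frac{1}{U}\nabla\xi\right)\cdot\nabla T=0.
\]
Add these identities and average over $(0,\tau)$. With
$\bF=\xi\bv-\bG+U^{-1}\nabla\xi$, we obtain
$1=\av{\bF\cdot\nabla T}_{\tau}+O(1/\tau)$. The Cauchy--Schwarz inequality now
gives $1\leq Nu(\bu)\fint_{\Omega}|\bF|^{2}$, and the claim follows.
\end{proof}

\section{Optimal transport and crossed channel designs}\label{sec:channels}

Both lower bounds come from a single family of designs, indexed by a boundary
layer thickness $\delta$.

\begin{prop}\label{prop:design}
For each $0<\delta\leq\frac{1}{8}\wedge L^{2}$ there is an admissible design with
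\[
\fint_{\Omega}|\bG-\xi\bv|^{2}\lesssim\delta,\qquad
\fint_{\Omega}|\bv|^{2}\lesssim1,\qquad
\fint_{\Omega}|\nabla\bv|^{2}+|\nabla\xi|^{2}\lesssim\frac{1}{\delta}.
\]
\end{prop}

Fix such a $\delta$, and note that $1/L\leq\delta^{-1/2}\leq1/(2\delta)$.

\subsection{The crossed channel construction}

We first fix some profiles, none of which depends on any parameter. Let $s$ be a
smooth $1$-periodic function that equals one on some interval and zero on
another. Placing a bump in each of these intervals gives smooth $1$-periodic
functions $p^{\pm}$ of mean one with
\begin{equation}
sp^{+}=p^{+}\qquad\text{and}\qquad sp^{-}=0.\label{eq:profiles}
\end{equation}
The functions $\phi^{\pm}(t)=\int_{0}^{t}(p^{\pm}-1)$ are $1$-periodic as well.
Choose cutoffs $\rho\in C_{c}^{\infty}(-\frac{2}{3},\frac{2}{3})$ and
$\chi\in C_{c}^{\infty}(-\frac{4}{3},\frac{4}{3})$ such that
\[
\sum_{j\in\mathbb{Z}}\rho(t-j)=1\quad\text{for all }t\qquad\text{and}\qquad
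\chi=1\quad\text{on }[-\tfrac{2}{3},\tfrac{2}{3}].
\]

At height $z$ the design will oscillate with frequency comparable to
\[
\lambda(z)=\frac{1}{L}+\frac{1}{z}+\frac{1}{1-z}.
\]
Put $\sigma(z)=\log\lambda(z)>0$ and $n=\lceil\log(1/\delta)\rceil$. For
$j=0,\dots,n$, let $(x_{j},l_{j})$ be $(x,l_{x})$ if $j$ is even and $(y,l_{y})$
if $j$ is odd. Round $e^{j}$ up to the frequency
$k_{j}=\lceil e^{j}l_{j}\rceil/l_{j}$, which fits the period $l_{j}$. With all
sums restricted to $0\leq j\leq n$, define
\begin{equation}
X^{\pm}=x+\sum_{j\text{ even}}\chi(\sigma-j)\frac{\phi^{\pm}(k_{j}x)}{k_{j}},
\qquad
Y^{\pm}=y+\sum_{j\text{ odd}}\chi(\sigma-j)\frac{\phi^{\pm}(k_{j}y)}{k_{j}},
\label{eq:potentials}
\end{equation}
and $\bG^{\pm}=\nabla X^{\pm}\times\nabla Y^{\pm}$. The design is
\begin{equation}
\bv=\bG^{+}-\bG^{-},\qquad
\xi=\sum_{j}\rho(\sigma-j)\,s(k_{j}x_{j}),\qquad\bG=\bG^{+}.
\label{eq:design}
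\end{equation}

\subsection{Admissibility}

We begin with the identity for which the design was made.

\begin{lem}\label{lem:identity}
Wherever $\lambda\leq1/\delta$, we have $\xi\bv=\bG$.
\end{lem}

\begin{proof}
Let $0\leq j\leq n$ and consider the open set $\{|\sigma-j|<\frac{2}{3}\}$. On
it $\chi(\sigma-j)=1$, while $\chi(\sigma-i)=0$ whenever $|i-j|\geq2$. If $j$ is
even, it follows that $X^{\pm}=x+\phi^{\pm}(k_{j}x)/k_{j}$ there, and hence that
\[
\bG^{\pm}=p^{\pm}(k_{j}x)\,\be_{x}\times\nabla Y^{\pm}.
\]
If $j$ is odd, then likewise
$\bG^{\pm}=p^{\pm}(k_{j}y)\,\nabla X^{\pm}\times\be_{y}$. In either case
\eqref{eq:profiles} shows that $s(k_{j}x_{j})\bv=\bG^{+}$ on this set. Multiply
by $\rho(\sigma-j)$, which vanishes off the set, and sum to get
\[
\xi\bv=\sum_{j=0}^{n}\rho(\sigma-j)\,\bG^{+}.
\]
If $\lambda\leq1/\delta$, then $0<\sigma\leq n$ and the coefficients add up to
one.
\end{proof}

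\begin{lem}\label{lem:admissible}
The design \eqref{eq:design} is admissible. Moreover, $\bv$ and $\xi$ vanish
wherever $\lambda\geq e^{3}/\delta$.
\end{lem}

\begin{proof}
If $\lambda\geq e^{3}/\delta$, then $\sigma\geq n+2$ and every cutoff vanishes.
There $\bG^{\pm}=\be_{z}$, $\bv=\mathbf{0}$ and $\xi=0$. Thus all the fields are
smooth up to the walls, and they are periodic by the choice of $k_{j}$. A cross
product of gradients is divergence-free. Since $X^{+}-x$ is periodic in $x$ and
independent of $y$, and $Y^{+}-y$ is periodic in $y$ and independent of $x$,
\[
\overline{\bG\cdot\be_{z}}=\overline{\partial_{x}X^{+}\,\partial_{y}Y^{+}}
=\overline{\partial_{x}X^{+}}\cdot\overline{\partial_{y}Y^{+}}=1
\]
at every height. Finally, $\lambda(\frac{1}{2})=1/L+4\leq1/\delta$. So
$\xi\bv=\bG$ on the midplane, and $\bv\not\equiv\mathbf{0}$.
\end{proof}

\subsection{Estimating the efficiency of crossed channels}

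It remains to count derivatives.

\begin{proof}[Proof of Proposition \ref{prop:design}]
From $|\lambda'|\leq\lambda^{2}$ and $|\lambda''|\leq2\lambda^{3}$ we get
$|\sigma'|\leq\lambda$ and $|\sigma''|\leq3\lambda^{2}$. At a given height, only
indices with $|\sigma-j|<\frac{4}{3}$ contribute to \eqref{eq:potentials} and
\eqref{eq:design}. There are at most three of these, and each has
$k_{j}\sim\lambda$, because $e^{j}\sim\lambda$ and
$0\leq k_{j}-e^{j}\leq1/L\leq\lambda$. Every derivative therefore costs at most a
factor of order $\lambda$:
\[
|\nabla X^{\pm}|+|\nabla Y^{\pm}|\lesssim1,\qquad
|\nabla^{2}X^{\pm}|+|\nabla^{2}Y^{\pm}|\lesssim\lambda,\qquad
|\xi|\lesssim1,\qquad|\nabla\xi|\lesssim\lambda.
\]
Hence $|\bG|+|\bv|\lesssim1$ and $|\nabla\bv|\lesssim\lambda$. This gives the
second estimate of the proposition.

By Lemma \ref{lem:identity}, the bounded field $\bG-\xi\bv$ vanishes unless
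$\lambda>1/\delta$. As $1/L\leq1/(2\delta)$, this requires
$z\wedge(1-z)<4\delta$, and the first estimate follows. For the third, Lemma
\ref{lem:admissible} shows that $\bv$ and $\xi$ vanish within distance
$e^{-3}\delta$ of the walls. Thus
\[
\fint_{\Omega}|\nabla\bv|^{2}+|\nabla\xi|^{2}
\lesssim\int_{e^{-3}\delta}^{1/2}\left(\frac{1}{L^{2}}+\frac{1}{z^{2}}\right)dz
\lesssim\frac{1}{L^{2}}+\frac{1}{\delta}\leq\frac{2}{\delta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:energy} and \ref{thm:enstrophy}}

The upper bounds are Propositions \ref{prop:upper-energy} and
\ref{prop:upper-enstrophy}. For the lower bounds, insert the design of
Proposition \ref{prop:design} into Lemma \ref{lem:thomson}. Under the energy
constraint this gives
\[
\frac{1}{Nu}\lesssim\delta+\frac{1}{\delta Pe^{2}},
\]
and we take $\delta=Pe^{-1}$. Under the enstrophy constraint it gives
\[
\frac{1}{Nu}\lesssim\delta+\frac{1}{\delta^{2}Pe^{2}},
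\]
and we take $\delta=Pe^{-2/3}$. In each case the hypothesis on $Pe$ ensures that
$\delta\leq\frac{1}{8}\wedge L^{2}$, and the conclusion is $Nu\gtrsim1/\delta$.
Both theorems are proved. \qed

\section{Comparison with earlier designs}\label{sec:comparison}

\subsection{On the branching pipes of Kumar}

The proof of Lemma \ref{lem:identity} shows what the flow looks like. Where
$|\sigma-j|<\frac{2}{3}$, fluid rises in one family of vertical slabs normal to
the $x_{j}$-axis and falls in an interleaved family. Where two consecutive ranges
of this kind overlap,
\[
\bG^{\pm}=p^{\pm}(k_{j}x_{j})\,p^{\pm}(k_{j+1}x_{j+1})\,\be_{z}.
\]
So fluid passes vertically between generations wherever two slabs of the same
sign cross, and it is at rest wherever slabs of opposite sign cross. Between
overlaps it slides along its own slab to reach the next set of crossings.

In \cite{Kumar} the streams are kept apart by routing pipes. One builds a parent
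cell of branching pipes with reducers, and a second cell in which the flow turns
around at the wall, and then places dilated copies along a tree. In
\eqref{eq:potentials} there are no pieces to match, and the flow turns around
simply because the sums stop. The term $1/L$ in $\lambda$ keeps the channels from
coarsening beyond the period of the domain. This is why our prefactor is uniform
in the aspect ratios, as \eqref{eq:DT} requires, whereas the one stated in
Theorem 1.1 of the arXiv version of \cite{Kumar} tends to zero with $L$.

\subsection{On the planar branching of Doering and Tobasco}

The theorems of \cite{DT} concern the three-dimensional layer, but the flows that
prove them are independent of $y$. This extra information can also be had from
Lemma \ref{lem:thomson}. The design below is essentially that of \cite{DT}. We
only replace its Green's function analysis with an explicit choice of $\bG$;
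compare the treatment of branching flows in a disc in \cite{Tobasco}.

\begin{prop}
If $Pe$ is large enough depending on $l_{x}$, the lower bound in \eqref{eq:DT} is
attained by a steady flow in the $xz$-plane that vanishes near the walls.
\end{prop}

\begin{proof}
Let $0<\delta\leq\frac{1}{4}\wedge(l_{x}/\pi)^{2}$ and $d=z(1-z)$. In this proof
only, put
\[
\lambda=(\delta d)^{-1/2},\qquad k_{j}=2^{j}\cdot2\pi/l_{x},\qquad
\sigma=\log_{2}(\lambda/k_{0})\geq0.
\]
Fix $a\in C_{c}^{\infty}(-1,1)$ with $\sum_{j\in\mathbb{Z}}a(t-j)^{2}=2$, and
define
\[
\psi=\sum_{j\geq0,\ k_{j}\leq2/\delta}a(\sigma-j)\frac{\sin k_{j}x}{k_{j}},
\qquad m=\overline{(\partial_{x}\psi)^{2}},\qquad
H=\int_{0}^{x}\left((\partial_{x}\psi)^{2}-m\right)dx'.
\]
At each height at most two terms contribute to $\psi$, and they have
$\lambda/2<k_{j}<2\lambda$. Hence $\psi=H=0$ where $d\leq\delta/16$, while $m=1$
where $d\geq\delta$, and $0\leq m\leq1$ everywhere. The design
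\[
\bv=(-\partial_{z}\psi,0,\partial_{x}\psi),\qquad\xi=\partial_{x}\psi,\qquad
\bG=(-\partial_{z}H,0,1+\partial_{x}H)
\]
is therefore admissible, and
$\bG-\xi\bv=(\partial_{x}\psi\,\partial_{z}\psi-\partial_{z}H,\,0,\,1-m)$.

At each height, $H$ is a combination of boundedly many terms
$a(\sigma-i)a(\sigma-j)\,q^{-1}\sin qx$ with bounded constant coefficients, where
$q=|k_{i}\pm k_{j}|$ is non-zero and hence comparable to $\lambda$. We have
$|\sigma'|\lesssim1/d$ and $|\sigma''|\lesssim1/d^{2}$, and
$\lambda d\geq\frac{1}{4}$ on the support of $\psi$. Consequently
\[
|\partial_{x}\psi\,\partial_{z}\psi|^{2}+|\partial_{z}H|^{2}
\lesssim\frac{1}{(\lambda d)^{2}}=\frac{\delta}{d}\qquad\text{and}\qquad
|\nabla^{2}\psi|^{2}\lesssim\lambda^{2}=\frac{1}{\delta d}.
\]
Integrate these bounds over $\{d>\delta/16\}$, and note that
$\int_{0}^{1}(1-m)^{2}\,dz\lesssim\delta$. Lemma \ref{lem:thomson} yields
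\[
\frac{1}{Nu}\lesssim\delta\log\frac{1}{\delta}
+\frac{1}{\delta^{2}Pe^{2}}\log^{2}\frac{1}{\delta}.
\]
The choice $\delta=Pe^{-2/3}\log^{1/3}Pe$ finishes the proof.
\end{proof}

In the planar estimate, each of the roughly $\log(1/\delta)$ generations
contributes an error of order $\delta$ to $\fint_{\Omega}|\bG-\xi\bv|^{2}$. For
crossed channels the error vanishes identically outside of the boundary layers.
This one fact both shortens the proof and removes the logarithm. Kumar
\cite{Kumar} conjectures that some loss is unavoidable for steady planar flows,
and we do not address that question here.

\begin{thebibliography}{99}

\bibitem{Busse} F.~H. Busse, On Howard's upper bound for heat transport by
turbulent convection, \emph{J. Fluid Mech.} 37 (1969), 457--477.

\bibitem{CBN} D.~Copeland, M.~Behnia and W.~Nakayama, Manifold microchannel heat
sinks: conjugate and extended models, \emph{Int. J. Microelectron. Packag. Mater.
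Technol.} 1 (1998), 139--152.

\bibitem{DC} C.~R. Doering and P.~Constantin, Variational bounds on energy
dissipation in incompressible flows. III. Convection, \emph{Phys. Rev. E} 53
(1996), 5957--5981.

\bibitem{DT} C.~R. Doering and I.~Tobasco, On the optimal design of wall-to-wall
heat transport, \emph{Comm. Pure Appl. Math.} 72 (2019), 2385--2448.
arXiv:1712.08945.

\bibitem{DEIJ} T.~D. Drivas, T.~M. Elgindi, G.~Iyer and I.-J. Jeong, Anomalous
dissipation in passive scalar transport, \emph{Arch. Ration. Mech. Anal.} 243
(2022), 1151--1180.

\bibitem{HE} G.~M. Harpole and J.~E. Eninger, Micro-channel heat exchanger
optimization, \emph{Proc. 7th IEEE SEMI-THERM Symposium} (1991), 59--63.

\bibitem{HCD} P.~Hassanzadeh, G.~P. Chini and C.~R. Doering, Wall to wall optimal
transport, \emph{J. Fluid Mech.} 751 (2014), 627--662.

\bibitem{Kumar} A.~Kumar, Three dimensional branching pipe flows for optimal
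scalar transport between walls, \emph{Nonlinearity} 37 (2024). arXiv:2205.03367.

\bibitem{LMS} C.~Landim, M.~Mariani and I.~Seo, Dirichlet's and Thomson's
principles for non-selfadjoint elliptic operators with application to
non-reversible metastable diffusion processes, \emph{Arch. Ration. Mech. Anal.}
231 (2019), 887--938. arXiv:1701.00985.

\bibitem{MKS} S.~Motoki, G.~Kawahara and M.~Shimizu, Maximal heat transfer
between two parallel plates, \emph{J. Fluid Mech.} 851 (2018), R4.

\bibitem{Tobasco} I.~Tobasco, Optimal cooling of an internally heated disc,
\emph{Phil. Trans. R. Soc. A} 380 (2022). arXiv:2110.13291.

\bibitem{TD} I.~Tobasco and C.~R. Doering, Optimal wall-to-wall transport by
incompressible flows, \emph{Phys. Rev. Lett.} 118 (2017), 264502.

\end{thebibliography}

\end{document}
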